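\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the Biryuk -- Craig bounds\\ on Kolmogorov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider any Leray weak solution $u$ of the Navier -- Stokes equations on
$\mathbb R^3$ or on a torus, with or without a force. Biryuk and Craig bounded
$|k|\,|\hat u(k,t)|$ and $|k|^4\int_0^T|\hat u(k,t)|^2dt$ uniformly in $k$, and
deduced limits on the range in which Kolmogorov's law can hold. We obtain both
estimates, on both domains, from one scalar inequality for the Fourier transform
of the vorticity. The invariant regions and the evolution of localized $L^p$
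norms in the original proof are not needed. Two constants in the original
statements require correction, as we show by examples.
\end{abstract}

\section{Introduction}

How the kinetic energy of a turbulent fluid is shared among its length scales is
recorded by the energy spectrum $E(\kappa,t)$, the integral of $|\hat u(k,t)|^2$
over the sphere $|k|=\kappa$. According to Kolmogorov \cite{K41} and Obukhov
\cite{O41}, one should observe
\begin{equation}\label{K41}
   E(\kappa,t)\simeq C_0\varepsilon^{2/3}\kappa^{-5/3}
\end{equation}
for $\kappa$ in an inertial range $[\kappa_1,\kappa_2]$. A.~Biryuk \& W.~Craig
\cite{BC} showed that the Navier -- Stokes equations limit this behavior. Their
main result is that, for suitable data, every Leray weak solution obeys
\begin{equation}\label{main}
   |\hat u(k,t)|\le\frac{R_1(t)}{|k|}~,\qquad
   \int_0^T|\hat u(k,t)|^2\,dt\le\frac{R_2^2(T)}{\nu|k|^4}~.
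\end{equation}
Here $R_1$ and $R_2$ are explicit, and are constant in time if there is no force.
Thus $E$ is bounded and its time averages are $O(\kappa^{-2})$, which confines
\eqref{K41} to an explicit interval of wavenumbers.

The only proof of the complete result known to us is the original one. On the
torus it is an invariant region argument (see also \cite{BCI}), followed by an
energy balance for each mode. On $\mathbb R^3$ it is much longer. There $\hat u$
is cut off to a cube, differential inequalities are derived for its $L^2$ norm and
then for all of its $L^p$ norms, and $p$ is sent to infinity. A further
computation in $L^p$ treats the time integrals. T.~Tegegn \cite{T} uses the same
scheme for magnetohydrodynamics. F.~Vigneron \cite{V} gives related spectral
bounds for unforced flows, with a different definition of the inertial range.

The argument below rests on two observations. First, $|k|\,|\hat u|$ is the
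modulus of the Fourier transform of the vorticity, and the vorticity solves a heat
equation containing no pressure. An integrating factor then bounds $\hat u$ at
each wavevector, directly for weak solutions and in the same way on both domains.
Second, all modes with $|k|\ge\rho$ lie below the solution of a single scalar
linear equation. This lets us take a supremum over $k$ inside a time integral,
which is the purpose of the longest computation in \cite{BC}.

Two ingredients are borrowed. The idea of integrating the transformed equation in
time, and bounding the nonlinearity by $|k|\,\|u\|_{L^2}^2$, is due to
M.~Schonbek \cite{S}. She used it to obtain $|\hat u|\le C/|k|$ at low frequencies
in her work on energy decay. For zero force our proof of the first bound in
\eqref{main} is her computation, less the estimate of the pressure. The quadratic
inequality which fixes the value of $R_2$ is the one used on the torus in
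\cite{BC}. What we add is the reduction of the entire result to these two
elementary steps.

Section~\ref{sec:main} contains the whole proof of \eqref{main}.
Section~\ref{sec:filter} reads off the localized statements made on $\mathbb R^3$
in \cite{BC}, and Section~\ref{sec:spectra} gives the consequences for the
spectrum. We recover the constants of \cite{BC}, or smaller ones, with two
exceptions. One constant needs an extra factor, at most $2$, for certain cutoff
functions, and on the torus the number $4\pi$ must be replaced by a lattice sum.
In both cases we show that the uncorrected inequality is false. Theorem numbers
from \cite{BC} refer to the arXiv version.

\section{Estimates on the Fourier transform}

Let $D$ be $\mathbb R^3$, or a torus $\mathbb R^3/\Gamma$ with dual lattice
$\Gamma'$, and write $\|\cdot\|$ for the norm of $L^2(D)$. The equations are
\begin{equation}\label{NS}
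   \partial_tu-\nu\Delta u+\nabla p=h:=f-\nabla\cdot(u\otimes u)~,\qquad
   \nabla\cdot u=0~,\qquad u(\cdot,0)=u_0~,
\end{equation}
with $f\in L^\infty_{loc}([0,\infty);L^2)$. A \emph{weak solution} is a
distributional solution in the class
$L^\infty_{loc}([0,\infty);L^2)\cap L^2_{loc}([0,\infty);\dot H^1)$ which
satisfies Leray's energy inequality \cite{L}. As usual, it is taken to be weakly
continuous from $[0,\infty)$ to $L^2$. The energy inequality enters only through
bounds of the form
\begin{equation}\label{energy}
   \|u(\cdot,t)\|^2+\nu\int_0^t\|\nabla u(\cdot,s)\|^2\,ds\le R^2(t)~,
   \qquad R\ \text{nondecreasing}.
\end{equation}
If $f=0$, any constant $R\ge\|u_0\|$ will do. We normalize the Fourier transform
as in \cite{BC},
\[
   \hat u(k)=\frac1{\sqrt V}\int_De^{-ik\cdot x}u(x)\,dx~,
\]
where $V=(2\pi)^3$ and $k\in\mathbb R^3$ on the whole space, while
$V=\operatorname{vol}(D)$ and $k\in\Gamma'$ on the torus. Wavevectors are always
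nonzero.

\subsection{The two estimates, on either domain}\label{sec:main}

On $\mathbb R^3$ the following statements concern a representative of $\hat u$
which is specified after Lemma~\ref{lem}.

\begin{theorem}\label{thm:sup}
Let $u$ be a weak solution with $\|u(\cdot,t)\|\le R(t)$. For all $k$ and all
$t>0$,
\begin{equation}\label{max}
   |k|\,|\hat u(k,t)|\le\max\Bigl\{|k|\,|\hat u_0(k)|~,\
   \frac1\nu\esssup_{0<s<t}\Bigl(\frac{R^2(s)}{\sqrt V}
        +\frac{|\hat f(k,s)|}{|k|}\Bigr)\Bigr\}~.
\end{equation}
In particular $|\hat u(k,t)|\le R_1(t)/|k|$ for every nondecreasing $R_1$ such
that
\begin{equation}\label{R1}
   |k|\,|\hat u_0(k)|\le R_1(0)~,\qquad
   \frac{R^2(t)}{\sqrt V}+\frac{|\hat f(k,t)|}{|k|}\le\nu R_1(t)\quad(t\ge0)~.
\end{equation}
\end{theorem}

This contains Theorems 2.3 and 2.4 of \cite{BC}. For instance, if $f=0$ and
$R^2/\sqrt V\le\nu R_1$, no weak solution which starts in the set
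$\{\|u\|\le R,\ \sup_k|k|\,|\hat u(k)|\le R_1\}$ can leave it.

\begin{theorem}\label{thm:int}
Let $u$ be a weak solution satisfying \eqref{energy}. Let $0\le\chi(k)\le1$ vanish
for $|k|<\rho$, where $\rho>0$. Suppose that $\chi|\hat u_0|\le A/\rho$ and
$\chi|\hat f(\cdot,t)|\le\phi(t)$, with $\phi\in L^2(0,T)$. Then there is a
function $y(t)$ such that $\chi(k)|\hat u(k,t)|\le y(t)$ for all $k$ and
$0\le t\le T$, and
\begin{equation}\label{int}
   \Bigl(\nu\rho^4\int_0^Ty^2\,dt\Bigr)^{1/2}
   \le\frac{B+\sqrt{2A^2+B^2}}2~,\qquad
   B:=\frac{R^2(T)}{\nu\sqrt V}+\frac{\|\phi\|_{L^2(0,T)}}{\sqrt\nu}~.
\end{equation}
\end{theorem}

Take for $\chi$ the indicator function of one wavevector $k$, and $\rho=|k|$. If
$|k|\,|\hat u_0(k)|\le R_1(0)$, the conclusion is
\begin{equation}\label{R2}
   \int_0^T|\hat u(k,t)|^2\,dt\le\frac{R_2^2(T)}{\nu|k|^4}~,\qquad
   R_2:=\frac{R_4+\sqrt{2R_1^2(0)+R_4^2}}2~,\quad
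   R_4:=\frac{R^2(T)}{\nu\sqrt V}+\frac{F(T)}{\sqrt\nu}~,
\end{equation}
for any $F(T)\ge\|\hat f(k,\cdot)\|_{L^2(0,T)}$. This is Theorem 2.5 of \cite{BC}
with the same constant, now valid on $\mathbb R^3$ as well as on the torus.

Both theorems come from the following lemma.

\begin{lemma}\label{lem}
Every weak solution satisfies
\begin{equation}\label{key}
   |\hat u(k,t)|\le e^{-\nu|k|^2t}|\hat u_0(k)|
      +\int_0^te^{-\nu|k|^2(t-s)}|\hat h(k,s)|\,ds~,
\end{equation}
where, at almost every time,
\begin{equation}\label{h}
   |\hat h|\le|\hat f|+\frac{\|u\|}{\sqrt V}\,
      \min\bigl\{|k|\,\|u\|\,,\ \|\nabla u\|\bigr\}~.
\end{equation}
\end{lemma}

\begin{proof}
At the point $k$, the transform of $\nabla\cdot(u\otimes u)$ equals that of
$i(k\cdot u)u$, and also that of $(u\cdot\nabla)u$. These functions have $L^1$
norms at most $|k|\,\|u\|^2$ and $\|u\|\,\|\nabla u\|$, which gives \eqref{h}.

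The curl of \eqref{NS} is $\partial_t\omega-\nu\Delta\omega=\nabla\times h$, where
$\omega=\nabla\times u$. All terms are derivatives of functions in
$L^\infty_{loc}([0,\infty);L^1+L^2)$, so we may take the Fourier transform in $x$.
In the sense of distributions,
\[
   \partial_t\bigl(e^{\nu|k|^2t}\,\hat\omega\bigr)
      =e^{\nu|k|^2t}\,ik\times\hat h~.
\]
After pairing with a test function of compact support in $k$, the expression in
parentheses is continuous in $t\ge0$ and the right side is locally bounded. We may
therefore integrate in time. For every $t$ and almost every $k$ (every $k$, on the
torus),
\begin{equation}\label{vort}
   \hat\omega(k,t)=e^{-\nu|k|^2t}\,ik\times\hat u_0(k)
      +\int_0^te^{-\nu|k|^2(t-s)}\,ik\times\hat h(k,s)\,ds~.
\end{equation}
Since $k\cdot\hat u=0$ we have $|\hat\omega|=|k|\,|\hat u|$, and \eqref{key}
follows.
\end{proof}

Formula \eqref{vort} also supplies pointwise values on $\mathbb R^3$. Fix Borel
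representatives of $\hat u_0$ and $\hat f$, with $k\cdot\hat u_0(k)=0$ and
$\hat f(k,\cdot)\in L^2_{loc}[0,\infty)$ for all $k$. The transform of
$u\otimes u$ is continuous in $k$. Hence \eqref{vort} defines a representative
$\hat u=ik\times\hat\omega/|k|^2$ for which \eqref{key} holds at every $(k,t)$.
Upper bounds on $|\hat u_0|$ or $|\hat f|$ that are assumed almost everywhere can
be made to hold everywhere, by setting these functions to zero on a null set.

\begin{proof}[Proof of Theorems \ref{thm:sup} and \ref{thm:int}]
Let $M$ be the right side of \eqref{max}. Then $|\hat u_0(k)|\le M/|k|$, and the
first bound in \eqref{h} gives $|\hat h(k,s)|\le\nu|k|M$ for almost every $s<t$.
By \eqref{key},
\[
   |k|\,|\hat u(k,t)|\le M\Bigl(e^{-\nu|k|^2t}
      +\int_0^t\nu|k|^2e^{-\nu|k|^2(t-s)}\,ds\Bigr)=M~.
\]
This proves Theorem~\ref{thm:sup}.

For Theorem~\ref{thm:int}, put $g=\phi+R(T)\|\nabla u\|/\sqrt V$. The second bound
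in \eqref{h} gives $\chi|\hat h|\le g$, and \eqref{energy} gives
$\|g\|_{L^2(0,T)}\le\sqrt\nu B$. Since $|k|\ge\rho$ wherever $\chi\ne0$,
\eqref{key} shows that
\[
   \chi(k)|\hat u(k,t)|\le y(t):=e^{-\nu\rho^2t}\frac A\rho
       +\int_0^te^{-\nu\rho^2(t-s)}g(s)\,ds~.
\]
Multiply the equation $y'+\nu\rho^2y=g$ by $\rho^2y$ and integrate over $[0,T]$.
If $I$ denotes the left side of \eqref{int}, the result is
\[
   I^2\le\tfrac12A^2+\rho^2\int_0^Tgy\,dt\le\tfrac12A^2+BI~,
\]
and solving for $I$ gives \eqref{int}.
\end{proof}

\subsection{The localized form on $\mathbb R^3$}\label{sec:filter}

The estimates \eqref{main} are now proved. On $\mathbb R^3$, Theorems 2.7 and 2.8
of \cite{BC} express them through cutoff functions, and we check that those
statements are included. Fix $k$ and $0<\delta<|k|/(2\sqrt3)$. Let
$0\le\chi_k(\xi)\le1$ be smooth, supported in the cube of center $k$ and side
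$2\delta$, and equal to $1$ on the concentric cube of side $\delta$. On its
support $|\xi|\ge|k|/2$. We write $|\cdot|_p$ for the norm of $L^p(d\xi)$.

\begin{corollary}\label{cor}
\textup{(a)} Let $\|u(\cdot,t)\|\le R(t)$. Suppose that $R_1$ is nondecreasing,
that $\sup_{2\le p<\infty}|\chi_k\hat u_0|_p<R_1(0)/|k|$, and that
\[
   (2\delta)^{3/p}\frac{R^2(t)}{\sqrt V}
   +\Bigl|\frac{\chi_k\hat f(\cdot,t)}{|\xi|}\Bigr|_p<\frac\nu6R_1(t)
   \qquad(2\le p<\infty,\ t>0)~.
\]
Then $|\chi_k\hat u(\cdot,t)|_\infty<R_1(t)/|k|$ for all $t$.

\textup{(b)} Assume \eqref{energy}, $|\chi_k\hat u_0|_\infty\le R_1(0)/|k|$ and
$\int_0^T|\chi_k\hat f|_\infty^2\,dt\le F_\infty^2(T)$. Set
\[
   R_5=\frac{2R^2(T)}{\nu\sqrt V}+\frac{2F_\infty(T)}{\sqrt\nu}~,\qquad
   \widetilde R_2=\frac{R_5+\sqrt{4R_1^2(0)+R_5^2}}2~.
\]
If $\chi_k$ vanishes for $|\xi|<|k|/\sqrt2$, then
\begin{equation}\label{filtered}
   \int_0^T|\chi_k\hat u(\cdot,t)|_\infty^2\,dt
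       \le\frac{\widetilde R_2^2}{\nu|k|^4}~.
\end{equation}
For any other $\chi_k$ the same holds with $2\widetilde R_2$ in place of
$\widetilde R_2$.
\end{corollary}

\begin{proof}
(a) Letting $p\to\infty$ in the hypotheses gives
$|\chi_k\hat u_0|_\infty<R_1(0)/|k|$ and, almost everywhere,
$R^2(s)/\sqrt V+\chi_k|\hat f(\xi,s)|/|\xi|\le\nu R_1(s)/6$. Multiply \eqref{max},
taken at $\xi$, by $\chi_k(\xi)/|\xi|$ to obtain
\[
   |\chi_k\hat u(\cdot,t)|_\infty
   \le\max\Bigl\{|\chi_k\hat u_0|_\infty~,\ \frac{R_1(t)}{3|k|}\Bigr\}
   <\frac{R_1(t)}{|k|}~.
\]

(b) Apply Theorem~\ref{thm:int} with $\phi=|\chi_k\hat f|_\infty$,
$\rho=\theta|k|$ and $A=\theta R_1(0)$. As $B\le R_5/2$,
\[
   \Bigl(\nu|k|^4\int_0^T|\chi_k\hat u|_\infty^2\,dt\Bigr)^{1/2}
   \le\frac{R_5+\sqrt{8\theta^2R_1^2(0)+R_5^2}}{4\theta^2}~.
\]
For $\theta=1/\sqrt2$ the right side equals $\widetilde R_2$. For $\theta=1/2$,
which is always allowed, it is at most $2\widetilde R_2$.
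\end{proof}

The support condition in (b) holds automatically when $\delta\le|k|/6$. For every
admissible $\delta$ it can be met by the choice of $\chi_k$, since $|\xi|>3|k|/4$
on the inner cube. It is not stated in \cite{BC}, although the lower bound for the
dissipation there uses $|\xi|^2\ge|k|^2/2$.

In fact \eqref{filtered} is false for every cutoff which violates the condition.
Suppose that $\chi_k(\xi_0)>0$ with $|\xi_0|<r<|k|/\sqrt2$. Choose a real
divergence-free Schwartz field $v$, with $\hat v$ supported in $|\xi|\le r$ and
$|\chi_k\hat v|_\infty=1/|k|$. Take $f=0$, $u_0=\eta v$, $R=\eta\|v\|$ and
$R_1(0)=\eta$, so that $\widetilde R_2=\eta+O(\eta^2)$. By \eqref{vort} and
\eqref{h}, $\hat u=e^{-\nu|\xi|^2t}\hat u_0+O(\eta^2)$ uniformly on the cube, and
hence
\[
   |\chi_k\hat u(\cdot,t)|_\infty\ge\eta\,e^{-\nu r^2t}/|k|-O(\eta^2)~.
\]
Insert this in \eqref{filtered}, divide by $\eta^2$, and let $\eta\to0$ and then
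$T\to\infty$. The outcome is $|k|^2\le2r^2$, contrary to the choice of $r$.

\section{Consequences for energy spectra}\label{sec:spectra}

For $\kappa>0$ the energy spectrum is defined on $\mathbb R^3$ and on the torus,
respectively, by
\[
   E(\kappa,t)=\int_{|k|=\kappa}|\hat u(k,t)|^2\,dS(k)~,\qquad
   E(\kappa,t)=\frac{|\Gamma'|}a\sum_{\kappa\le|k|<\kappa+a}|\hat u(k,t)|^2~,
\]
where $a>0$ is fixed and $|\Gamma'|$ is the covolume of $\Gamma'$. Let $\sigma$ be
the supremum over $\kappa$ of the same expression with $|k|^{-2}$ in place of
$|\hat u|^2$. On $\mathbb R^3$ we have $\sigma=4\pi$. On the torus $\sigma$ is
finite, since a shell contains $O(1+\kappa^2)$ lattice points and nonzero lattice
points stay away from the origin.

\subsection{Upper bounds on the spectrum}

\begin{theorem}\label{thm:E}
Assume \eqref{energy}, and suppose that \eqref{R1} and
$\|\hat f(k,\cdot)\|_{L^2(0,T)}\le F(T)$ hold for all $k$. With $R_2$ as in
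\eqref{R2}, for every $\kappa>0$,
\begin{equation}\label{E}
   E(\kappa,t)\le\sigma R_1^2(t)~,\qquad
   \frac1T\int_0^TE(\kappa,t)\,dt\le\frac{\sigma R_2^2(T)}{\nu T\kappa^2}~.
\end{equation}
\end{theorem}

\begin{proof}
Integrate \eqref{main} over the sphere, or sum it over the shell, using
$|k|^{-4}\le\kappa^{-2}|k|^{-2}$.
\end{proof}

These are Theorems 3.1 and 3.2 of \cite{BC}. There the constant $4\pi$ appears on
the torus as well, because lattice points are counted by volume. That is only an
approximation. For $u_0=b\cos(k\cdot x)$ with $b\perp k$ small, and $f=0$, one may
take $R_1=|k|\,|\hat u_0(k)|$. Then $E(|k|,0)=2|\Gamma'|R_1^2/(a|k|^2)$, which
exceeds $4\pi R_1^2$ when $a$ is small.

\subsection{The extent of the inertial range}

Following \cite{BC}, say that $u$ has \emph{spectral behavior} on
$[\kappa_1,\kappa_2]\times[0,T]$ if on this set
\[
   (1+\kappa^{5/3})\,\bigl|E(\kappa,t)-C_0\varepsilon^{2/3}\kappa^{-5/3}\bigr|
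   \le C_1~,\qquad\text{where}\quad c:=C_0\varepsilon^{2/3}-C_1>0~.
\]

\begin{theorem}\label{thm:range}
If a solution as in Theorem~\ref{thm:E} has spectral behavior on
$[\kappa_1,\kappa_2]\times[0,T]$, then
\begin{equation}\label{range}
   \kappa_1\ge\Bigl(\frac c{\sigma R_1^2(0)}\Bigr)^{3/5},\qquad
   \kappa_2\le\Bigl(\frac{\sigma R_2^2(T)}{c\,\nu T}\Bigr)^3,\qquad
   T\le\frac{\sigma^{6/5}R_1^{2/5}(0)\,R_2^2(T)}{c^{6/5}\,\nu}~.
\end{equation}
\end{theorem}

\begin{proof}
Spectral behavior implies $E(\kappa,t)\ge c\kappa^{-5/3}$. Compare this with the
first bound of \eqref{E} at $(\kappa_1,0)$, and with the second at $\kappa_2$. The
third inequality then follows from $\kappa_1\le\kappa_2$.
\end{proof}

This is Theorem 3.8 of \cite{BC}, with the change of $C_0$ allowed there made
explicit. When $f=0$, $R_2$ does not depend on $T$, so the last inequality limits
the duration of spectral behavior. Solved for $c$, it is the upper bound on
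$\varepsilon$ given in \cite{BC}.

The same comparison applies to an ergodic ensemble which gives positive
probability to solutions satisfying the hypotheses of Theorem~\ref{thm:E} for all
$T$, with $R_1$ constant. By the ergodic theorem, the ensemble averages of $E$ at
$\kappa_1$ and $\kappa_2$ are limits of time averages along one such solution. If
the ensemble average has spectral behavior, the first two inequalities of
\eqref{range} follow, with $R_2^2(T)/T$ replaced by its upper limit as
$T\to\infty$.

\section{Conclusions}

The proof uses only one property of the nonlinear term: both $u\otimes u$ and its
divergence are controlled in $L^1(D)$ by the energy inequality. The rest concerns
the heat equation, one wavevector at a time, and so the torus and the whole space
need no separate treatment.

If the precise constants are of no concern, the two estimates merge into one. By
\eqref{vort}, $\partial_t\hat\omega+\nu|k|^2\hat\omega=ik\times\hat h$ for each
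$k$ and almost every $t$. Take the squared modulus and discard
$|\partial_t\hat\omega|^2$, which leaves
$\partial_t|\hat\omega|^2+\nu|k|^2|\hat\omega|^2\le|\hat h|^2/\nu$. Integrating,
and using \eqref{h} and \eqref{energy}, we find
\[
   |k|^2|\hat u(k,T)|^2+\nu|k|^4\int_0^T|\hat u(k,t)|^2\,dt
   \le|k|^2|\hat u_0(k)|^2+R_4^2~.
\]
Seen in this way, the bounds of Biryuk and Craig are the classical enstrophy
inequality with the sum over $k$ omitted. The sum would require
$(u\cdot\nabla)u\in L^2_tL^2_x$. A single mode requires only
$(u\cdot\nabla)u\in L^2_tL^1_x$, which holds for every weak solution.

\end{document}
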